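\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\pf}{\noindent\underline{\em Proof:}\quad}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator*{\Res}{Res}

\title{Large $N$ limit and spectrum of the double elliptic\\ many-body system with both elliptic parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

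\begin{document}
\maketitle

\begin{abstract}
Grekov and Zotov constructed the $N\to\infty$ limit of the Koroteev-Shakirov Hamiltonians when the dependence on coordinates is trigonometric, that is, when the coordinate nome $p$ vanishes. We construct this limit for the full double elliptic system, to all orders in $p$. The result is an explicit commuting family on Laurent symmetric functions. It depends on one parameter $w$ and reduces to the $N$-body Hamiltonians at $w=t^N$ for every $N$. We also diagonalize it: both for finite and for infinite $N$ the eigenvalues are determined by a Baxter equation. The main tool is a Szeg\H o type theorem for Toeplitz matrices twisted by a theta function.
\end{abstract}

{\small\tableofcontents}

\subsection*{\underline{List of main notations:}}
{\small
$x_1,\dots,x_N$ -- exponentiated coordinates, $X=x_1\cdots x_N$, $\Delta=\prod_{i<j}(x_j-x_i)$;

$p$, $\om$ -- the nomes for coordinates and for momenta;

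$q$, $t$ -- the shift and the coupling; $w$ -- the parameter replacing $t^N$;

$\theta=\theta_\om$ and $\zeta(u)=u\theta'(u)/\theta(u)$ -- see Appendix B;

$\La_N^\pm$ -- symmetric Laurent polynomials in $x_1,\dots,x_N$;

$\La^\pm=\C[P_{\pm1},P_{\pm2},\dots]$ -- Laurent symmetric functions, with $\pi_N(P_n)=\sum_ix_i^n$;

$D_N(u)$, $I_N(u)$ -- the $N$-body generating functions (\ref{DN}), (\ref{IN});

$\cD(u,w)$, $\cI(u,w)$ -- their limits (\ref{Dinf}), (\ref{Iinf}).
}

\section{Introduction and summary}

The double elliptic (Dell) model of P. Koroteev and Sh. Shakirov \cite{KS} extends the elliptic Ruijsenaars-Schneider system to an elliptic dependence on momenta. We write its generating function as
\begin{equation}\label{DN}
D_N(u)=\sum_{n\in\Z^N}\om^{\sum_i\frac{n_i^2-n_i}2}(-u)^{\sum_in_i}\,
\frac{A(t^{n_1}x_1,\dots,t^{n_N}x_N)}{A(x_1,\dots,x_N)}\prod_{i=1}^Nq^{n_ix_i\partial_{x_i}},
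\end{equation}
where
\begin{equation}\label{A}
A=\Delta\,(p;p)_\infty^{N-1}\prod_{i\ne j}(px_i/x_j;p)_\infty\ \propto\ \prod_{i<j}x_j\,\theta_p(x_i/x_j).
\end{equation}
The operators $D_N(u)$ do not commute. The Hamiltonians are their ratios, and in particular
\begin{equation}\label{IN}
I_N(u)=D_N(tu)D_N(u)^{-1}.
\end{equation}
Throughout, $\om$ is a number with $0<|\om|<1$, $p$ is a formal variable, and $q,t$ are generic. Each coefficient of each formal series is meromorphic in $q,t$ and the spectral parameters, and identities are identities of meromorphic functions.

A. Grekov and A. Zotov \cite{GZ} studied the degeneration $p=0$; their $x_i$ is our $x_i^{-1}$. Extending the construction of M. Nazarov and E. Sklyanin \cite{NS}, they showed that the operators $I_N(u)\theta(u)/\theta(ut^N)$ on symmetric polynomials come from one operator on the ring of symmetric functions. Its commutativity was conditional on the conjecture of \cite{KS}. For $p\neq0$ they treated only the two-body Cherednik operators.

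The theory at finite $N$ has advanced since then. Zotov \cite{Z} proved classical integrability for $p=0$. Koroteev \cite[Theorem 1.17]{K} proved the quantum commutativity conjecture, formally in $\om$, and a second proof is reported in \cite[Section 1.1]{GR}. Thus the hypothesis of \cite{GZ} is already known to hold. Koroteev also identified the joint eigenfunction with the stationary affine Laumon series \cite[Theorem 1.18]{K}, and obtained a polynomial eigenbasis at $p=0$ \cite[Theorem 2.22]{K}, cf.\ \cite{MMZ}. He described the eigenvalues by gauge theory observables for two particles and for $\om=0$ \cite[Proposition 1.33, Theorem 3.8]{K}. For $\om=0$ and $p\ne0$, free field forms and large $N$ limits were studied in \cite{Sa,KSc}. To our knowledge, no large $N$ limit was known with both $p$ and $\om$ nonzero.

{\bf The purpose of the paper} is to construct this limit and to find its spectrum. Two difficulties appear for $p\ne0$. First, the expansion of $A$ contains the ratios $x_i/x_j$, so one needs both positive and negative power sums, as in \cite{Sa,SV}. Second, on this larger ring the matrix elements of $D_N(u)$ contain sums of about $N$ elliptic functions of $u$, which depend on $N$ not only through $t^N$. We show that this extra dependence is confined to a right factor independent of $u$. It therefore cancels in (\ref{IN}).

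\subsection*{\underline{Outline of the paper and summary of results}}

In {\bf Section 2} we recall the commutativity at finite $N$ and introduce the eigenvalues $E_\la(u)$.

In {\bf Section 3} we prove a Szeg\H o type theorem for matrices with entries $f_{a-b}\,\theta(ur^{a-b}s^b)$.

{\bf Section 4} contains the main result, Theorem \ref{thmain}. We define an operator $\cD(u,w)$ on $\La^\pm[[p]]$ by the explicit formula (\ref{Dinf}), and prove that for every $N\geq1$
\begin{equation}
D_N(u)\,\pi_N=\prod_{i=1}^N\theta(ut^{i-1})\cdot\pi_N\,\cD(u,t^N)\,e^{N\hat F},
\end{equation}
where $\hat F$ depends neither on $u$ nor on $N$. Hence $\cI(u,w)=\cD(tu,w)\cD(u,w)^{-1}$ is the limit of the Dell Hamiltonians. These operators commute for every $w$. The operator of \cite{GZ} is the restriction to $p=0$ and to the subring $\C[P_{-1},P_{-2},\dots]$.

In {\bf Section 5} we prove that the eigenvalues are characterized by the Baxter equation
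\begin{equation}
\sum_{n\in\Z}(-1)^np^{n^2/2}E_\la(ut^nq^{a-n})\,Q_{a-n}=0,\qquad a\in\Z,
\end{equation}
at the $N$ points $u=t^{1-j}q^{-\la_j}$ (Theorem \ref{thbax}). This gives an explicit recursion for all orders in $p$. The recursion survives the limit and gives the full spectrum of $\cI(u,w)$ (Theorem \ref{thspec}).

In {\bf Section 6} we compute the first terms and check them directly. {\bf Section 7} states what remains open.

\section{Finite number of particles}

Write $A=\sum_{k\in\Z^N}A_kx^k$. Summing over $n$ in (\ref{DN}) gives
\begin{equation}\label{act}
A\,D_N(u)\,x^\nu=\sum_kA_k\,x^{k+\nu}\prod_{i=1}^N\theta(ut^{k_i}q^{\nu_i}).
\end{equation}
Since $A$ is antisymmetric, $D_N(u)$ acts on $\La_N^\pm[[p]]$. We label the monomial symmetric polynomials $m_\la$ by integer vectors $\la_1\le\dots\le\la_N$. At $p=0$ the operator is triangular for the dominance order \cite{GZ0}:
\begin{equation}\label{tri}
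D_N(u)m_\la=\ka_\la(u)m_\la+\text{lower terms},\qquad
\ka_\la(u)=\prod_{i=1}^N\theta(uy_i),\quad y_i=t^{i-1}q^{\la_i}.
\end{equation}
So $D_N(u)$ is invertible for generic $u$.

\begin{theorem}[Koroteev]\label{thK}
On $\La_N^\pm[[p]]$ one has
$$D_N(u_1)D_N(u_2)^{-1}D_N(u_3)=D_N(u_3)D_N(u_2)^{-1}D_N(u_1).$$
Consequently all the ratios $D_N(u)D_N(v)^{-1}$ commute.
\end{theorem}

This is the commutativity theorem of \cite{K}, stated there for formal series in $\om$. We need it at fixed $\om$. To keep the paper self-contained we give a short proof in Appendix A.

\begin{corollary}\label{coreig}
There are topological bases $\psi_\la$ and $\chi_\la$ of $\La_N^\pm[[p]]$, independent of $u$ and of the form $m_\la+\text{lower terms}+O(p)$, such that
\begin{equation}\label{eig}
D_N(u)\psi_\la=E_\la(u)\chi_\la,\qquad E_\la=\ka_\la\eps_\la,\qquad
\eps_\la(u)=1+\sum_{i=1}^Nc_i\,\zeta(uy_i),
\end{equation}
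with $c_i\in p\,\C[[p]]$. They can be chosen so that adding $b\in\Z$ to all $\la_i$ gives
\begin{equation}\label{shift}
\psi_{\la+b}=X^b\psi_\la,\qquad\chi_{\la+b}=X^b\chi_\la,\qquad E_{\la+b}(u)=E_\la(uq^b).
\end{equation}
\end{corollary}

\pf For generic $u_0,v_0$ the numbers $\ka_\la(u_0)/\ka_\la(v_0)$ are pairwise distinct. So $D_N(u_0)D_N(v_0)^{-1}$ has simple spectrum at $p=0$, and perturbation theory gives eigenvectors $\chi_\la$, unique up to a scalar (cf.\ \cite{LNS} for $\om=0$). By Theorem \ref{thK} they are eigenvectors of all $D_N(u)D_N(v_0)^{-1}$. Put $\psi_\la=\ka_\la(v_0)D_N(v_0)^{-1}\chi_\la$.

These vectors are homogeneous of degree $\sum\la_i$. By (\ref{act}), each coefficient of $E_\la(u)$ is then holomorphic with the same quasi-periodicity as $\ka_\la(u)$. Hence $E_\la/\ka_\la$ is elliptic with at most simple poles at $u=1/y_i$. Rescaling $\psi_\la$ brings it to the form (\ref{eig}). Finally, (\ref{shift}) follows from $D_N(u)X=XD_N(qu)$. $\blacksquare$

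\section{Szeg\H o theorem for twisted Toeplitz matrices}

In this Section scalars are formal power series in variables of positive integer weights, finitely many of each weight. The {\em order} of a series is the least weight of its monomials. Let $f(x)=\sum_{n\in\Z}f_nx^n$, where $f_n-\delta_{n0}$ has positive order tending to infinity with $|n|$. For $r,s\in\C^*$, with $s$ generic, consider the matrix
\begin{equation}\label{M}
M(u)_{ab}=f_{a-b}\,\theta(ur^{a-b}s^b)=(\delta_{ab}+K_{ab})\,\theta(us^b),\qquad a,b\in\Z.
\end{equation}
The second equality defines $K$. Note that $M(us)_{ab}=M(u)_{a+1,b+1}$. For a finite set $J\subset\Z$ let $M_J$ be the $J\times J$ block.

A {\em loop} is a sequence of integers $b_0,b_1,\dots,b_k=b_0$ with $k\geq1$. Its {\em weight} is
$$\frac{(-1)^{k-1}}k\,K_{b_kb_{k-1}}\cdots K_{b_1b_0}.$$
Thus $\log\det(1+K)_J$ is the sum of the weights of the loops lying in $J$. Up to a given order, only finitely many loops contribute modulo translations. Translating a loop by $c$ replaces $u$ by $us^c$. Since $K_{ab}(\om u)=r^{b-a}K_{ab}(u)$, each weight is elliptic in $u$, with poles only at the points $s^{-b_i}$. Define
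\begin{equation}\label{loops}
\ell(u)=\sum_{\min b_i=0}\text{weight},\qquad
\varrho(u)=\sum_{\min b_i<0\le\max b_i}\text{weight}.
\end{equation}

\begin{theorem}\label{thS}
(i) The matrix $M(1)$ has a null vector $(\phi_b)_{b\in\Z}$ with $\phi_0=1$, whose other entries have positive order tending to infinity with $|b|$.

(ii) There are unique series $F$ and $g(u)$ such that
\begin{equation}\label{Fg}
\ell(u)=F+g(u)-g(us),
\end{equation}
$F$ does not depend on $u$, and each coefficient of $g$ is a finite linear combination of the functions $\zeta^{(k)}(us^c)$, $k\ge0$, $c\in\Z$.

(iii) For every $N\ge0$
\begin{equation}\label{szego}
\lim_{L\to\infty}\frac{\det M_{[0,N+L)}\,\det M_{[-L,N)}}{\det M_{[-L,N+L)}}
=e^{NF+g(u)-g(us^N)-\varrho(us^N)}\prod_{b=0}^{N-1}\theta(us^b).
\end{equation}
\end{theorem}

\pf We work modulo a fixed order. Let $J$ be an interval containing all contributing loops through $0$, and put $u=e^\xi$. At order zero $\det M_J$ has a simple zero at $\xi=0$. By the Weierstrass preparation theorem $\det M_J=(\xi-\xi_0)\cdot(\text{unit})$, where $\xi_0$ has positive order. So the principal part of $\log\det(1+K)_J$ at $\xi=0$ equals
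$$\log(1-\xi_0/\xi)=-\xi_0/\xi-\xi_0^2/2\xi^2-\dots$$
Only loops through $0$ contribute to this principal part. Grouping them by their minimum, we see that it is also the sum over $c\in\Z$ of the principal parts of $\ell(s^ce^\xi)$. Therefore $-\xi_0$ is the sum of all residues of the elliptic function $\ell$. Hence $\xi_0=0$, and {\em the whole principal part vanishes}.

(i) The entries $M(1)_{bb}$ with $b\ne0$ are invertible. So the rows $a\ne0$ determine all $\phi_b$ from $\phi_0=1$ by iteration. For large $J$ the remaining row gives the Schur complement $\det M_J(1)/\det M_{J\setminus\{0\}}(1)$. It vanishes because $\xi_0=0$.

(ii) Expand in partial fractions: $\ell(u)=F+\sum_{c,k}\ell_{ck}\,\zeta^{(k)}(us^{-c})$. We have shown that $\sum_c\ell_{ck}=0$ for every $k$. So the sum is a combination of the differences $\zeta^{(k)}(us^c)-\zeta^{(k)}(us^{c+1})$, which gives (\ref{Fg}). If $g\neq0$, then $g(u)-g(us)$ has a pole. This proves uniqueness.

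(iii) Remove the product of theta functions and take the logarithm. A loop in $[-L,N+L)$ is then counted with multiplicity
$$1_{\min\ge0}+1_{\max<N}-1=1_{0\le\min<N}-1_{\min<N\le\max}.$$
The limit of the sum is $\sum_{c=0}^{N-1}\ell(us^c)-\varrho(us^N)$. It remains to use (\ref{Fg}). $\blacksquare$

\section{$N\to\infty$ limit}

\subsection{Symmetric functions notations}

Give $P_n$ the degree $|n|$. The map $\pi_N:\La^\pm\to\La_N^\pm$ is surjective. It is injective on elements of degree at most $d$ when $N\ge2d$. For partitions $\al,\be$ let $s_\al^-$ and $s_\be^+$ be the Schur functions built from the $P_{-n}$ and from the $P_n$, $n>0$, respectively. Put
\begin{equation}
S_{\al\be}=e^{-\cC}\big(s_\al^-s_\be^+\big),\qquad
\cC=\sum_{n>0}n\,\frac{\partial^2}{\partial P_n\partial P_{-n}}.
\end{equation}
These are Koike's universal characters \cite{Ko}. We also need
\begin{equation}
\cA=\frac1{(p;p)_\infty}\exp\Big(-\sum_{n>0}\frac{p^n}{1-p^n}\,\frac{P_nP_{-n}}n\Big).
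\end{equation}
Let $\tau_n$, $n\ne0$, be variables of weight $|n|$, and set
$$\phi(x)=\exp\sum_{n\neq0}\tau_nx^n=\sum_n\phi_nx^n,\qquad e^{\tau P}=\exp\sum_{n\ne0}\tau_nP_n.$$
Then $\pi_Ne^{\tau P}=\prod_i\phi(x_i)$. A linear operator on $\La^\pm$ is determined by its value on $e^{\tau P}$.

\subsection{Main statement}

Apply Section 3 with $f=\phi$, $r=q$, $s=t$, so that
\begin{equation}\label{Mphi}
M(u)_{ab}=\phi_{a-b}\,\theta(uq^{a-b}t^b).
\end{equation}
Let $F,g,\varrho$ be the corresponding series in $\tau$. Let $\hat F$ be obtained from $F$ by $\tau_n\mapsto\partial/\partial P_n$. It lowers the degree, so $e^{N\hat F}$ is a well defined invertible operator. Introduce the normalized semi-infinite minors (cf.\ \cite{BD} for ordinary Toeplitz matrices)
\begin{equation}\label{Gam}
\begin{aligned}
\Gamma^-_{\al\mu}(u)&=e^{g(u)}\lim_{n\to\infty}
\frac{\det[M(u)_{i-1-\al_i,\;j-1-\mu_j}]_{i,j=1}^n}{\det[M(u)_{i-1,\;j-1}]_{i,j=1}^n},\\
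\Gamma^+_{\be\mu}(u)&=e^{-g(u)-\varrho(u)}\lim_{n\to\infty}
\frac{\det[M(u)_{\be_i-i,\;\mu_j-j}]_{i,j=1}^n}{\det[M(u)_{-i,\,-j}]_{i,j=1}^n}.
\end{aligned}
\end{equation}
The limits exist. Indeed, if $l$ exceeds the lengths of both partitions, the numerator and the denominator share the block $i,j>l$. Taking Schur complements leaves a ratio of $l\times l$ determinants. Their entries are sums over paths in that block, and these sums stabilize order by order.

Every term of the numerator of $\Gamma^\pm_{\al\mu}$ contains a product $\phi_{k_1}\cdots\phi_{k_n}$ with $\sum k_i=\pm(|\al|-|\mu|)$. So, already at finite $n$,
\begin{equation}\label{ord}
\text{the order of }\Gamma^\pm_{\al\mu}\text{ is at least }\big||\al|-|\mu|\big|.
\end{equation}
Define the operator $\cD(u,w)$ on $\La^\pm[[p]]$ by
\begin{equation}\label{Dinf}
\cD(u,w)\,e^{\tau P}=\cA^{-1}\sum_{\al,\be,\mu}(-p)^{|\mu|}\,
\Gamma^-_{\al\mu'}(u)\,\Gamma^+_{\be\mu}(uw)\,S_{\al\be},
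\end{equation}
where $\mu'$ is the conjugate partition. By (\ref{ord}) the sum is finite at each order in $p$ and $\tau$.

\begin{theorem}\label{thmain}
(i) For every $N\ge1$, with $\ka_0(u)=\prod_{i=1}^N\theta(ut^{i-1})$,
\begin{equation}\label{stab}
D_N(u)\,\pi_N=\ka_0(u)\,\pi_N\,\cD(u,t^N)\,e^{N\hat F}.
\end{equation}

(ii) For every $w\in\C^*$ and generic $u$ the operator $\cD(u,w)$ is invertible, and
\begin{equation}\label{Iinf}
\cI(u,w)=\cD(tu,w)\,\cD(u,w)^{-1}
\end{equation}
satisfies, for every $N\geq1$,
\begin{equation}\label{Istab}
I_N(u)\,\pi_N=\frac{\theta(ut^N)}{\theta(u)}\,\pi_N\,\cI(u,t^N).
\end{equation}
No other operator with matrix elements meromorphic in $(u,w,q,t)\in(\C^*)^4$ satisfies (\ref{Istab}).

(iii) For fixed $w$ all the ratios $\cD(u,w)\cD(v,w)^{-1}$ commute. In particular, $[\cI(u,w),\cI(v,w)]=0$.
\end{theorem}

To recover \cite{GZ}, set $p=0$ and $\tau_n=0$ for $n>0$. Then $M$ is triangular, $F=g=\varrho=0$, and $\Gamma^+_{\be\varnothing}=\delta_{\be\varnothing}$. So $\cI$ preserves $\C[P_{-1},P_{-2},\dots]$ and does not depend on $w$ there. By (\ref{Istab}) this restriction is the operator of \cite{GZ}.

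\subsection{Auxiliary lemmas}

The idea is to express an $N$-particle state through two semi-infinite ones. Let $V$ be the span of $x^a$ with $a\in J=[-L,N+L)$. We identify $x^{a_1}\wedge\dots\wedge x^{a_N}$ with $\det[x_i^{a_j}]$. The space $\bigwedge^{N+L}V$ has two bases labelled by partitions with at most $N+L$ rows and $L$ columns:
$$\xi_\al=x^{-\al_1}\wedge x^{1-\al_2}\wedge\dots\wedge x^{N+L-1-\al_{N+L}},\qquad
\eta_\be=x^{-L+\be_{N+L}}\wedge\dots\wedge x^{N-2+\be_2}\wedge x^{N-1+\be_1}.$$
A volume form identifies $\bigwedge^{N+L}V$ with $\bigwedge^LV^*$, and $\bigwedge^{2L}V^*$ with $\bigwedge^NV$. The exterior product of $V^*$ thus gives a bilinear map
$$\vee:\ {\textstyle\bigwedge^{N+L}V\times\bigwedge^{N+L}V\to\bigwedge^NV},$$
which we normalize by $\xi_\varnothing\vee\eta_\varnothing=\Delta$. For an invertible matrix $G$ it satisfies
\begin{equation}\label{meet}
G\xi\vee G\eta=\det G\cdot G(\xi\vee\eta).
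\end{equation}
For two monomials, $\xi\vee\eta$ is zero or, up to sign, the wedge of their common factors. In particular $\xi_\al\vee\eta_\be$ involves only $x^a$ with $-\al_1\le a<N+\be_1$.

\begin{lemma}\label{lemeet}
If $|\al|+|\be|\le L$, then $\xi_\al\vee\eta_\be=\Delta\,\pi_N(S_{\al\be})$.
\end{lemma}

\pf For $n\ne0$ consider the map $x^a\mapsto x^{a+n}$, set to zero when $a+n\notin J$. It is traceless, so by (\ref{meet}) it acts as a derivation of $\vee$. Let $|\al|+|\be|+|n|\le L$. On $\xi_\al\vee\eta_\be$ this map acts as multiplication by $\pi_N(P_n)$. On $\xi_\al\otimes\eta_\be$ it adds border strips to one partition and removes them from the other. By the Murnaghan-Nakayama rule \cite{Mac} this is the action of $B_n=P_n+|n|\,\partial/\partial P_{-n}$ on $s_\al^-s_\be^+$. Also $e^{-\cC}B_n=P_ne^{-\cC}$.

So both sides of the claim, viewed as linear functions of $s_\al^-s_\be^+$, intertwine $B_n$ with multiplication by $\pi_N(P_n)$. They agree on $1$, and the $B_n$ generate $\La^\pm$ from $1$ degree by degree. $\blacksquare$

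\begin{lemma}\label{leA}
$A=\Delta\,\pi_N(\cA)$, and $\cA=\sum_\mu(-p)^{|\mu|}S_{\mu'\mu}$.
\end{lemma}

\pf The first formula follows by taking the logarithm of (\ref{A}). By the dual Cauchy identity,
$$\sum_\mu(-p)^{|\mu|}s^-_{\mu'}s^+_\mu=\exp\Big(-\sum_{n>0}\frac{p^n}nP_nP_{-n}\Big).$$
Apply $e^{-\cC}$ and use $e^{-n\partial_a\partial_b}e^{-cab}=(1-nc)^{-1}e^{-cab/(1-nc)}$ with $c=p^n/n$. $\blacksquare$

\begin{lemma}\label{letri}
At $p=0$ the operator $\cD(u,w)$ does not raise the degree. It is triangular in the basis $S_{\al\be}$, ordered by degree and then by dominance, with diagonal entries
\begin{equation}\label{kab}
\ka_{\al\be}(u)=\prod_{i\ge1}\frac{\theta(ut^{i-1}q^{-\al_i})}{\theta(ut^{i-1})}\,
\frac{\theta(uwt^{-i}q^{\be_i})}{\theta(uwt^{-i})}.
\end{equation}
\end{lemma}

\pf The first claim follows from (\ref{ord}) with $\mu=\varnothing$. To find the action on the top degree we need the part of $\Gamma^-_{\al\varnothing}$ of weight exactly $|\al|$. It involves only the $\tau_{-n}$ with $n>0$, and equals
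$$\det\Big[h_{\al_i-i+j}\,\frac{\theta(uq^{i-j-\al_i}t^{j-1})}{\theta(ut^{j-1})}\Big],\qquad
\sum_kh_kz^k=\exp\sum_{n>0}\tau_{-n}z^n.$$
As for the Jacobi-Trudi determinant, this is the diagonal term, a multiple of $h_\al=\prod h_{\al_i}$, plus multiples of $h_\nu$ with $\nu>\al$. The same holds for $\Gamma^+_{\be\varnothing}$. The coefficients of the products of $h$'s in $e^{\tau P}$ are products of monomial symmetric functions, which are unitriangular with respect to $s^-_\al s^+_\be$. The two diagonal terms give (\ref{kab}). $\blacksquare$

\begin{lemma}\label{leuniq}
A nonzero meromorphic function of $w,t\in\C^*$ and other variables has a zero or a pole along the hypersurface $w=t^N$ for only finitely many $N$.
\end{lemma}

\pf All these hypersurfaces contain the locus $w=t=1$, while the divisor of a meromorphic function is locally finite. $\blacksquare$

\subsection{Proof of Theorem \ref{thmain}}

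(i) Let $M=M(u)$ act by $Mx^b=\sum_aM_{ab}x^a$. Then (\ref{act}) and (\ref{Mphi}) say that
\begin{equation}\label{wedge}
A\,D_N(u)\,\pi_Ne^{\tau P}=\big({\textstyle\bigwedge^N}M\big)A.
\end{equation}
Work up to fixed orders in $p$ and $\tau$, put $w=t^N$, and take $L$ large. By Lemmas \ref{lemeet} and \ref{leA},
$$A=\sum_\mu(-p)^{|\mu|}\,\xi_{\mu'}\vee\eta_\mu.$$
Its exponents stay within a bounded distance of $[0,N)$, so $M$ may be replaced by $M_J$ in (\ref{wedge}). By (\ref{Gam}) and the relation $M(u)_{a+N,b+N}=M(uw)_{ab}$,
$$M_J\,\xi_{\mu'}=\det M_{[0,N+L)}\;e^{-g(u)}\sum_\al\Gamma^-_{\al\mu'}(u)\,\xi_\al,$$
$$M_J\,\eta_\mu=\det M_{[-L,N)}\;e^{g(uw)+\varrho(uw)}\sum_\be\Gamma^+_{\be\mu}(uw)\,\eta_\be.$$
By (\ref{ord}), the sizes of the contributing $\al,\be$ are bounded independently of $L$. Now (\ref{meet}) and (\ref{szego}) give
$$M_J(\xi_{\mu'}\vee\eta_\mu)=\ka_0(u)\,e^{NF}\sum_{\al,\be}\Gamma^-_{\al\mu'}(u)\,\Gamma^+_{\be\mu}(uw)\;\xi_\al\vee\eta_\be.$$
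Sum over $\mu$, apply Lemma \ref{lemeet}, and divide by $A=\Delta\pi_N(\cA)$. Since $e^{N\hat F}e^{\tau P}=e^{NF}e^{\tau P}$, we obtain (\ref{stab}).

(ii) Invertibility follows from Lemma \ref{letri}. The factor $e^{N\hat F}$ does not depend on $u$, so (\ref{stab}) implies
\begin{equation}\label{ratio}
D_N(u)D_N(v)^{-1}\pi_N=\frac{\ka_0(u)}{\ka_0(v)}\;\pi_N\,\cD(u,t^N)\,\cD(v,t^N)^{-1}.
\end{equation}
This contains (\ref{Istab}).

Suppose that an operator $Z$ with meromorphic matrix elements satisfies $\pi_NZ|_{w=t^N}=0$ for all large $N$. Apply it to a fixed vector and take a fixed power of $p$. The result has bounded degree, so $\pi_N$ is injective on it for large $N$. Hence its coefficients vanish at $w=t^N$ for all large $N$, and $Z=0$ by Lemma \ref{leuniq}. This proves uniqueness.

(iii) By (\ref{ratio}) and Theorem \ref{thK}, the same argument applies with $Z$ the commutator of two ratios. $\blacksquare$

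\section{Baxter equation and the spectrum}

\subsection{Finite $N$}

For $E=\ka_\la\eps$ with $\eps=1+O(p)$, put $W_n(u)=E(t^nu)/E(u)$ and
\begin{equation}\label{cL}
\cL(u)=\eps(u)\sum_{k\ge2}(-1)^k\sum_{b_1,\dots,b_{k-1}\ne0}\ \prod_{i=1}^kp^{n_i^2/2}\,W_{n_i}(uq^{b_{i-1}}).
\end{equation}
Here $b_0=b_k=0$, and all the steps $n_i=b_i-b_{i-1}$ are required to be nonzero. Only positive integer powers of $p$ occur, each with finitely many terms.

\begin{theorem}\label{thbax}
Let $1\le j\le N$ and $u=1/y_j$. There is a sequence $Q_b\in\C[[p^{1/2}]]$ with $Q_0=1$ such that
\begin{equation}\label{bax}
\sum_{n\in\Z}(-1)^np^{n^2/2}E_\la(ut^nq^{a-n})\,Q_{a-n}=0\qquad\text{for all }a\in\Z.
\end{equation}
Equivalently, the coefficients in (\ref{eig}) satisfy
\begin{equation}\label{rec}
c_j=\Res_{u=1/y_j}\cL(u)\,\frac{du}u,\qquad j=1,\dots,N,
\end{equation}
where $\cL$ is built from $E_\la$. These equations determine $E_\la$ to all orders in $p$.
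\end{theorem}

For $\om=0$, equation (\ref{bax}) has the form of the Wronski relation of Noumi and Sano \cite{NSa}; see also the $Q$-operators of \cite{RR}. Its Calogero-Moser analogue is the quantum curve of \cite{GN}. Our proof adapts the idea of Baxter and of Pasquier and Gaudin \cite{PG}: we find a product of one-particle functions on which the Lax matrix degenerates.

\medskip
\pf {\em Step 1: the two forms are equivalent.} At $u=1/y_j$ the series $E_\la(uq^b)$ is invertible for $b\ne0$. So the equations (\ref{bax}) with $a\ne0$ express each $Q_b$, by iteration, as $Q_0$ times a sum over paths from $0$ to $b$. The equation with $a=0$ then becomes
\begin{equation}\label{hill}
Q_0\cdot\big[\ka_\la(u)\big(\eps_\la(u)-\cL(u)\big)\big]_{u=1/y_j}=0.
\end{equation}
The function $\ka_\la\cL$ is regular at $1/y_j$, and $\ka_\la$ has a simple zero there. So the bracket vanishes exactly when (\ref{rec}) holds. Since $\cL=O(p)$, the coefficient of $p^d$ on the right of (\ref{rec}) involves the $c_i$ only up to order $p^{d-1}$. This proves the last claim.

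It now suffices to find a solution of (\ref{bax}) with $Q_0\ne0$ over some integral domain of power series. By (\ref{shift}) we may assume $\la_j=0$, so that $u=t^{1-j}$.

{\em Step 2: a solution.} For series $f,\phi$ in one variable put
$$B_u(f,\phi)=\sum_{k,b}f_k\phi_b\,\theta(ut^kq^b)\,x^{k+b}.$$
Let $\vartheta_k=x^k+O(p^{1/2})$, $0\le k<N$, be the functions (\ref{vth}). By (\ref{act}) and Macdonald's identity (\ref{mac}),
\begin{equation}\label{detB}
\det\big[B_u(\vartheta_{k-1},\phi)(x_i)\big]_{i,k=1}^N
=A\sum_{n\in\Z}(-1)^np^{n^2/2}X^n\,D_N(ut^n)\prod_i\phi(x_i).
\end{equation}
This is a form of the determinant representation of \cite{GZ0}. Take formal variables $z_a$, where $1\le a\le N$ and $a\ne j$, and set
$$\prod_{a<j}(x-z_a)\prod_{a>j}(1-z_ax)=\sum_{k=0}^{N-1}d_kx^k,\qquad f=\sum_{k=0}^{N-1}d_k\vartheta_k.$$
The series $x^{1-j}f$ satisfies the assumptions of Section 3, with variables $p^{1/2}$ and $z_a$. Theorem \ref{thS}(i) with $r=t$, $s=q$ gives $\phi$ with $\phi_0=1$ and $B_u(f,\phi)=0$. The columns in (\ref{detB}) are then linearly dependent, so the right-hand side vanishes.

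Expand $\prod_i\phi(x_i)=\sum_\nu C_\nu\psi_\nu$, with $C_\nu\in\C[[p^{1/2},z]]$. Insert this in (\ref{detB}), divide by $A$, and take the coefficient of $\chi_{\la+a}$. By (\ref{eig}) and (\ref{shift}) we get (\ref{bax}) with $Q_b=C_{\la+b}$.

{\em Step 3: $C_\la\ne0$.} It is enough to check this at $p=0$ and $t=q$. There $\Delta D_N(u)=\prod_i\theta(uq^{x_i\partial_{x_i}})\,\Delta$, and the ratios $\ka_\nu(u_0)/\ka_\nu(v_0)$ are still distinct. So $\psi_\nu$ is regular at this point and equals the Schur Laurent polynomial $s_\nu$. Also $B_u(f,\phi)=\theta(uq^{x\partial_x})(f\phi)$, so $\phi=x^{j-1}/f$ up to a scalar unit. By the Cauchy identity, up to a unit,
$$\prod_i\phi(x_i)=\sum_{\al,\be}s_\al(z_1,\dots,z_{j-1})\,s_\be(z_{j+1},\dots,z_N)\;s_\al(x^{-1})\,s_\be(x).$$
Since $\la_j=0$, we have $\la=(-\al_1,\dots,-\al_{j-1},0,\be_{N-j},\dots,\be_1)$ for some partitions $\al,\be$. For this pair, $s_\la$ is the leading term of $s_\al(x^{-1})s_\be(x)$. The nonzero products of Schur polynomials in $z$ are linearly independent. Hence $C_\la\ne0$. $\blacksquare$

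\subsection{Infinite $N$}

For a pair of partitions put
$$Y_{\al\be}=\{t^{i-1}q^{-\al_i}:\ i\ge1\}\cup\{wt^{-i}q^{\be_i}:\ i\ge1\},$$
\begin{equation}\label{Einf}
\cE_{\al\be}(u)=\ka_{\al\be}(u)\,\eps(u),\qquad\eps(u)=1+\sum_{y\in Y_{\al\be}}c_y\,\zeta(uy).
\end{equation}
Define $\cL$ by (\ref{cL}), where now
\begin{equation}
W_0=1,\qquad W_1(u)=\frac{\theta(uw)}{\theta(u)}\,\frac{\cE_{\al\be}(tu)}{\cE_{\al\be}(u)},\qquad
W_{n+1}(u)=W_1(t^nu)\,W_n(u)\quad(n\in\Z).
\end{equation}

\begin{theorem}\label{thspec}
Let $w$ be generic. The equations
\begin{equation}\label{recinf}
c_y=\Res_{u=1/y}\cL(u)\,\frac{du}u,\qquad y\in Y_{\al\be},
\end{equation}
have a unique solution with $c_y=O(p)$ and finitely many nonzero $c_y$ at each order in $p$. The space $\La^\pm[[p]]$ has a topological basis $\chi_{\al\be}=S_{\al\be}+\text{lower terms}+O(p)$ such that
\begin{equation}
\cD(u,w)\cD(v,w)^{-1}\chi_{\al\be}=\frac{\cE_{\al\be}(u)}{\cE_{\al\be}(v)}\,\chi_{\al\be}.
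\end{equation}
In particular, the eigenvalues of $\cI(u,w)$ are $\cE_{\al\be}(tu)/\cE_{\al\be}(u)$.
\end{theorem}

\pf We solve (\ref{recinf}) by induction on the power $p^d$. The coefficient of $p^d$ in $\cL$ is a finite sum of products of functions $\theta^{\pm1}$ and $\zeta$, with coefficients meromorphic in $w,q,t$. The arguments of these functions are of two kinds, $uq^at^c$ and $uwq^at^c$. So this coefficient has finitely many poles, and only finitely many $c_y$ receive a term of order $p^d$.

Now put $w=t^N$ with $N$ large, and $\la=(-\al_1,-\al_2,\dots,0,\dots,0,\dots,\be_2,\be_1)$. Then $\ka_\la=\ka_0\ka_{\al\be}$ and $\ka_0(tu)/\ka_0(u)=\theta(uw)/\theta(u)$. Hence, by induction, the coefficient of $p^d$ in $\cL$ specializes to the one in Theorem \ref{thbax}. For large $N$ the poles of the two kinds do not collide, so the specialization commutes with taking residues. The points $1/y_i$ with $i$ far from both $1$ and $N$ are not poles. Comparing (\ref{recinf}) with (\ref{rec}), we find that for each $d$ and all large $N$
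\begin{equation}\label{comp}
\ka_0(u)\,\cE_{\al\be}(u)\big|_{w=t^N}\equiv E_\la(u)\pmod{p^{d+1}}.
\end{equation}

The ratios $\ka_{\al\be}(u)/\ka_{\al\be}(v)$ are pairwise distinct. As in Corollary \ref{coreig}, Lemma \ref{letri} and Theorem \ref{thmain}(iii) give a joint eigenbasis $\chi_{\al\be}$ with meromorphic coefficients. Modulo $p^{d+1}$, the vector $\chi_{\al\be}$ has finitely many coefficients. By Lemma \ref{leuniq} they are regular at $w=t^N$ for large $N$.

By (\ref{ratio}), $\pi_N\chi_{\al\be}$ is then an eigenvector of $D_N(u)D_N(v)^{-1}$ modulo $p^{d+1}$. At $p=0$ it is nonzero and has the eigenvalue $\ka_\la(u)/\ka_\la(v)$. So its eigenvalue is $E_\la(u)/E_\la(v)$ modulo $p^{d+1}$. By (\ref{comp}), the eigenvalue of $\chi_{\al\be}$ agrees with $\cE_{\al\be}(u)/\cE_{\al\be}(v)$ to this order at $w=t^N$ for all large $N$. Lemma \ref{leuniq} finishes the proof. $\blacksquare$

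\section{Explicit form and a check to the first order in $p$}

Consider the elliptic function
\begin{equation}\label{k}
k(u)=\frac{\theta(uq)\theta(ut/q)}{\theta(u)\theta(ut)}=k_0+k_1\big(\zeta(u)-\zeta(ut)\big),
\end{equation}
$$k_1=\frac{\theta(q)\theta(t/q)}{\theta'(1)\theta(t)},\qquad k_0=k_1\big(\zeta(t/q)-\zeta(1/q)\big).$$
The loops of length one and two give $\ell(u)=(1-k(u))\tau_1\tau_{-1}+\dots$ for the matrix (\ref{Mphi}). Therefore
$$\hat F=(1-k_0)\frac{\partial^2}{\partial P_1\partial P_{-1}}+\dots$$
One has $k_0\to1$ as $\om\to0$, but $k_0\ne1$ in general. So the factor $e^{N\hat F}$ in (\ref{stab}) is really present.

The paths $0\to\pm1\to0$ in (\ref{cL}) give the first correction to every eigenvalue:
\begin{equation}
\cL(u)=p\,\Big(\frac{W_1(u)}{W_1(uq/t)}+\frac{W_1(u/q)}{W_1(u/t)}\Big)+O(p^2).
\end{equation}
For $\al=\be=\varnothing$ we have $W_1=\theta(uw)/\theta(u)+O(p)$. Only $y=1$ and $y=w/t$ contribute to (\ref{recinf}), and
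\begin{equation}\label{vac}
\cE_{\varnothing\varnothing}(u)=1+p\,\frac{\theta(w)\theta(q/t)}{\theta'(1)\theta(wq/t)}\,\big(\zeta(u)-\zeta(uw/t)\big)+O(p^2).
\end{equation}
The correction vanishes at $w=t$, as it must for one particle.

Let us check (\ref{vac}) without the Baxter equation. Let $N\ge2$, $w=t^N$, $m=\sum_{i\ne j}x_i/x_j$ and $S=\pi_N(P_1P_{-1}-1)$. Then $A=\Delta(1-pS)+O(p^2)$, and (\ref{act}) gives, modulo $p^2$,
$$\frac{A\,D_N(u)(1+pc\,m)}{\Delta\,\ka_0(u)}
=1+p\,\frac{c\,\theta(u/q)\theta(uwq/t)-\theta(u/t)\theta(uw)}{\theta(u)\theta(uw/t)}\,S-pc\sum_{i=0}^{N-2}k(ut^i).$$
For an eigenfunction the coefficient of $S$ must not depend on $u$. Cancelling its pole at $u=1$ gives
$$c=\frac{\theta(1/t)\theta(w)}{\theta(1/q)\theta(wq/t)}.$$
By (\ref{k}) the last term is a constant minus $pck_1(\zeta(u)-\zeta(uw/t))$. Using $\theta(1/u)=-\theta(u)/u$, we see that $-ck_1$ is exactly the coefficient in (\ref{vac}).

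\section{Discussion}

\paragraph{Do the series converge?} All our results are formal in $p$, and we have not proved convergence. The recursion (\ref{rec}) contains the denominators $\theta(q^by_i/y_j)$, which can be small for large $b$. A proof would probably need arithmetic conditions on $q$ and $t$.

\paragraph{Are there Cherednik operators for $p\ne0$?} The limit in \cite{GZ} is written as a resolvent of covariant Cherednik operators. Our construction uses minors instead. It does not provide Dell Cherednik operators for $p\neq0$, and it does not settle the question about a single Lax operator raised in \cite{GZ}.

\paragraph{What is the underlying algebra?} At $p=0$ the spectrum (\ref{kab}) is a product of two one-partition spectra, at the points $u$ and $uw$. Formula (\ref{Dinf}) couples the two factors through the sum over $\mu$. It would be interesting to interpret this sum in terms of the elliptic Ding-Iohara-Miki algebra, which appears at $p=0$ in \cite{MMZ}.

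\appendix
\section{Appendix: Proof of Theorem \ref{thK}}

We examine the first order at which commutativity could fail. This strategy, and the use of quasi-periodicity in $q$ together with solvable values of the parameters, also appear in \cite{K}.

\subsection*{\underline{Setting}}

For $N=1$ there is nothing to prove. Let $N\geq2$, $\delta=(0,1,\dots,N-1)$, $e_i=x_i/x_{i+1}$ for $i<N$, and $e_N=px_N/x_1$. For $m\in\Z_{\ge0}^N$ we have $e^m=p^{m_N}x^\nu$, where $\nu_i=\nu_i(m)=m_i-m_{i-1}$ with indices modulo $N$. Call $|m|=\sum m_i$ the height. By (\ref{A}),
$$x^{-\delta}A=\sum_ma_me^m=(p;p)_\infty^{N-1}\prod_{i\in\Z/N}\ \prod_{l\ge1,\ N\nmid l}(1-e_ie_{i+1}\cdots e_{i+l-1}),$$
which is invariant under cyclic permutations of the $e_i$. By (\ref{mac}), a monomial $p^dx^k$ of $A$ satisfies $\|k\|^2-\|\delta\|^2=2Nd$. Since $|m|=Nm_N-(\delta,\nu)$, this means
\begin{equation}\label{cas}
a_m\ne0\quad\Longrightarrow\quad\|\nu(m)\|^2=2|m|.
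\end{equation}
In this Appendix $y_i$ stands for the operator $t^{i-1}q^{x_i\partial_{x_i}}$. We work with series $\sum e^mR_m(y)$ with meromorphic coefficients, multiplied by the rule $R(y)e^m=e^mR(q^\nu y)$. By (\ref{act}),
$$O(u):=x^{-\delta}A\,D_N(u)=\sum_ma_me^m\,\ka(u;t^\nu y),\qquad\ka(u;y)=\prod_i\theta(uy_i).$$
These operators act on $x^\la\C[[e]]$, which contains $m_\la$. So it suffices to prove that
$$R=O(u_1)O(u_2)^{-1}O(u_3)-O(u_3)O(u_2)^{-1}O(u_1)$$
vanishes.

We show by induction on $H\geq1$ that
\begin{equation}\label{ind}
O(u)=U\Big(\ka(u;y)+\sum_{d\ge1}p^dE_d(u;y)+\sum_{|m|\ge H,\ \nu(m)\ne0}e^m\,\Omega_m(u;y)\Big)V,
\end{equation}
where the series $U,V=1+\dots$ do not depend on $u$. For $H=1$ take $U=V=1$. As functions of $u$, all coefficients lie in the space $\Theta$ of holomorphic functions with the quasi-periodicity of $\ka(u;y)$.

Given (\ref{ind}), $R$ has no terms of height less than $H$. Fix $m$ with $|m|=H$ and $\nu=\nu(m)\ne0$. Put $\Omega=\Omega_m$, $\ka=\ka(u;y)$ and $\tilde\ka=\ka(u;q^\nu y)$. Expanding to first order in $\Omega$, we get
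\begin{equation}\label{G}
G:=\ka(u_2)\,\tilde\ka(u_2)\,R_m=\det\begin{pmatrix}
\Omega(u_1)&\Omega(u_2)&\Omega(u_3)\\
\tilde\ka(u_1)&\tilde\ka(u_2)&\tilde\ka(u_3)\\
\ka(u_1)&\ka(u_2)&\ka(u_3)\end{pmatrix}.
\end{equation}
If $G=0$, then $\Omega=\xi\ka+\eta\tilde\ka$ with $\xi,\eta$ independent of $u$. This term is removed by $U\mapsto U(1+e^m\xi)$, $V\mapsto(1+e^m\eta)V$. So the induction, and with it $R=0$, will follow from $G=0$. For $N=2$ this holds because $\dim\Theta=2$. Let $N\ge3$.

\subsection*{\underline{Properties of $G$}}

{\em (a) $G$ is holomorphic in all variables.} Computed from the definition of $R$, the coefficient $R_m$ is a sum of terms
\begin{equation}\label{term}
\pm\,a_{m^0}\cdots a_{m^k}\;\ka(v_0;t^{\nu^0}y)\prod_{s=1}^k
\frac{\ka(v_s;\,t^{\nu^s}q^{\nu^0+\dots+\nu^{s-1}}y)}{\ka(u_2;\,q^{\nu^0+\dots+\nu^{s-1}}y)}.
\end{equation}
Here $m^0+\dots+m^k=m$, $\nu^s=\nu(m^s)$, $\{v_0,v_k\}=\{u_1,u_3\}$, and the other $v_s$ equal $u_2$. So $G$ can have poles only at $u_2q^ly_i\in\om^\Z$. By (\ref{G}) it is antisymmetric in $u_1,u_2$, and hence it has no poles.

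{\em (b) Quasi-periodicity.} From (\ref{term}),
$$G\big|_{y_i\to\om y_i}=-\frac{(qt)^{-\nu_i}}{u_1u_2u_3\,y_i^3}\,G,\qquad
R_m\big|_{q\to\om q}=t^{|m|-\|\nu\|^2/2}R_m.$$
For the second formula, the term (\ref{term}) is multiplied by $t^{-\sum_{r<s}(\nu^r,\nu^s)}$, and one applies (\ref{cas}).

{\em (c) $G=0$ at $q=1$ and at $q=t$.} At $q=1$ the algebra is commutative. At $q=t$ we have $O(u)=\ka(u;y)\,x^{-\delta}A$. In both cases $R=0$.

{\em (d) If $0\le l<\nu_i-\nu_{i+1}$, with $i$ taken modulo $N$, then $G=0$ at $y_{i+1}=tq^ly_i$.} The cyclic shift of the $e_i$ and the $y_i$ is an automorphism fixing $O(u)$, so we may take $i=1$. Let $\mu\in\C^N$ be generic subject to $\mu_2-\mu_1=l$. Let $\mathcal S^+\subset x^\mu\C[[e]]$ be the space of series symmetric under $x_1\leftrightarrow x_2$. Let $\mathcal S^-\subset x^{\mu+\delta}\C[[e]]$ be the space of antisymmetric ones.

Both spaces have topological bases indexed by the monomials $x^\mu e^{m'}$ in which the exponent of $x_1$ does not exceed that of $x_2$. The basis vector has the lowest term $x^\mu e^{m'}$, respectively $x^{\mu+\delta}e^{m'}$. By (\ref{act}), $x^\delta O(u)$ maps $\mathcal S^+$ to $\mathcal S^-$. It is triangular in height, and so bijective for generic $u$. Hence $x^\delta R$ maps $\mathcal S^+$ to $\mathcal S^-$ too.

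Apply $x^\delta R$ to the symmetrization of $x^\mu$. The result has no terms of height below $H$. Its coefficient at $x^{\mu+\delta}e^m$ is a nonzero multiple of $R_m(t^\delta q^\mu)$. Since $\mu_1+\nu_1>\mu_2+\nu_2$, this monomial cannot be a lowest term of an element of $\mathcal S^-$. So $R_m(t^\delta q^\mu)=0$.

\subsection*{\underline{Vanishing of $G$}}

Replace $(y_i,y_{i+1})$ by $(zy_i,y_{i+1}/z)$. By (a) and (b), a nonzero $G$ has $6$ zeros in $z$ modulo $\om^\Z$. Each value of $l$ in (d) gives $4$ zeros. So $G=0$ if $\nu_i-\nu_{i+1}\ge2$ for some $i$.

Otherwise the cyclic sequence $\nu$ never drops by more than one. It is nonzero with zero sum, so $(\nu_i,\nu_{i+1})=(1,0)$ for some $i$. By cyclic symmetry take $i=1$. The set $T=\{j\ge3:\nu_j\ne0\}$ is nonempty.

{\em Case $|T|\ge2$.} For distinct $j,j'\ge3$ put $u_1=1/y_j$ and $u_2=1/y_{j'}$. Then
$$G=\ka(u_3)\,c_{jj'},\qquad c_{jj'}=\Omega(1/y_j)\,\tilde\ka(1/y_{j'})-\Omega(1/y_{j'})\,\tilde\ka(1/y_j).$$
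Since $c_{jj'}$ does not depend on $u_3$, it is holomorphic. By (d), so is $c_{jj'}/\theta(ty_1/y_2)$. By (b), this quotient is multiplied by the constant $t/(q\om)\notin\om^\Z$ under $z\to\om z$. So it is zero.

The values $\tilde\ka(1/y_j)$ are nonzero for $j\in T$. Hence, for some $\eta$, the function $\Omega-\eta\tilde\ka$ vanishes at all $1/y_j$ with $j\ge3$. Repeat the argument with $\ka$ and $\tilde\ka$ interchanged, where the constant is $t/\om$. It shows that, for some $\xi$, the function $\Omega-\xi\ka$ vanishes at all $q^{-\nu_j}/y_j$ with $j\ge3$.

So $\Omega-\xi\ka-\eta\tilde\ka$ vanishes at $N-2+|T|\ge N$ distinct points, none of which involves $y_1$. A nonzero element of $\Theta$ has exactly $N$ zeros, with product $(y_1\cdots y_N)^{-1}$ modulo $\om^\Z$. Therefore $\Omega=\xi\ka+\eta\tilde\ka$, and $G=0$.

{\em Case $T=\{b\}$.} Now $\nu_1=1$, $\nu_b=-1$, and the other entries vanish. By (a) and (c), $G/(\theta(q)\theta(q/t))$ is holomorphic in $q$. By (b), under $q\to\om q$ it is multiplied by $t^{|m|-2}y_b/(\om y_1)$. This constant is not in $\om^\Z$ for generic $y$. So $G=0$. $\blacksquare$

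\section{Appendix: Elliptic function notations}

We use $(x;p)_\infty=\prod_{n\ge0}(1-p^nx)$ and
$$\theta_\om(u)=\sum_{n\in\Z}\om^{\frac{n^2-n}2}(-u)^n,\qquad\theta(\om u)=\theta(1/u)=-u^{-1}\theta(u).$$
The zeros of $\theta=\theta_\om$ are simple and form the set $\om^\Z$. A function is called elliptic if it is meromorphic on $\C^*$ and invariant under $u\to\om u$. Zeros and poles are counted modulo $\om^\Z$, and residues are taken with respect to $du/u$. A holomorphic function with $f(\om z)=cf(z)$, where $c\notin\om^\Z$, is zero.

The function $\zeta=u\theta'/\theta$ satisfies $\zeta(\om u)=\zeta(u)-1$. Put $\zeta^{(k)}=(u\partial_u)^k\zeta$. The principal part of $\zeta^{(k)}(e^\xi)$ at $\xi=0$ is $(-1)^kk!\,\xi^{-k-1}$.

For $0\le k<N$ let
\begin{equation}\label{vth}
\vartheta_k(x)=\sum_{n\in\Z}(-1)^{Nn}\,p^{N\frac{n^2-n}2+(k+\frac12)n}\,x^{k+Nn}.
\end{equation}
Macdonald's identity of type $A_{N-1}$, in the determinant form of \cite[Proposition 3.4]{RS}, reads
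\begin{equation}\label{mac}
\det\big[\vartheta_{k-1}(x_i)\big]_{i,k=1}^N=A(x)\sum_{n\in\Z}(-1)^np^{n^2/2}X^n.
\end{equation}

\end{document}
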